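# Critical theory of the measurement-induced transition in long-range hopping fermion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of free fermions with hopping $r^{-p}$ whose densities are monitored at rate $\gamma$. A phase with entanglement $S\sim L^{3/2-p}$ was proposed to exist at every rate for $1<p<3/2$. We find that it ends at a fixed point of a long-range sigma model, which is perturbatively accessible in $\varepsilon=3-2p$. The dynamical exponent is $z=2p-2$ to all orders in $\varepsilon$. We compute the correlation length exponent to two loops. To leading order we obtain the coefficient of the logarithmic entanglement, the multifractal spectrum, and the critical rate $\gamma_c\simeq3.3\sqrt{3-2p}$. We also prove bounds for the lattice dynamics that hold at every rate. They imply $z\geq2p-2$ at criticality and provide an independent check of the fixed point.

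---

Local measurements compete with the entanglement generated by unitary dynamics and can drive phase transitions in the ensemble of quantum trajectories [1]. Few of these transitions are under analytical control. For number-conserving free fermions, the long-distance theory is a nonlinear sigma model in the replica limit $R\to1$. In a chain with short-range hopping it flows to an area law at any monitoring rate, so there is no transition [2,3].

Long-range hopping changes this. Müller, Diehl and Buchhold [4] found an algebraic phase with $S\sim L^{3/2-p}$ for $1<p<3/2$; related results appear in Refs. [5,6]. Their two-replica sine-Gordon theory placed the phase boundary at $p=3/2$ for all $\gamma$, with a tricritical point on it. Two recent studies treat random power-law hopping. Fan and García-García [7] observed numerically that the boundary moves with $\gamma$, and that it carries logarithmic entanglement and multifractal correlations. They found no stable correlation length exponent and suggested that none exists. Yin [8] derived a sigma model and concluded from tree-level scaling that the boundary stays at $p=3/2$ for weak monitoring. To our knowledge, the critical exponents have not been calculated.

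In this work, we construct the critical theory for the model of Ref. [4]. With $\varepsilon=3-2p$, a continuous transition separates the algebraic phase from an area law. Its dynamical and correlation length exponents are

$$
z=2p-2,\qquad \frac1\nu=\frac{\sqrt5-1}{2}\,\varepsilon-\Big(\frac12-\frac1{\sqrt5}\Big)\varepsilon^2+O(\varepsilon^3). \tag{1}
$$

The first relation holds to all orders in $\varepsilon$. To leading order, the critical entanglement of an interval of length $l$ and the critical rate are

$$
S\simeq\frac{\ln l}{6\varepsilon},\qquad \gamma_c\simeq3.3\sqrt\varepsilon . \tag{2}
$$

The critical line thus ends at $p=3/2$, $\gamma=0$. There is no tricritical point.

We use two methods with different standing. The bounds (6)–(8) below are proved for the lattice model. The remaining results are derived in replica field theory and are not mathematical theorems. That derivation is controlled for $\varepsilon\ll1$, where both the critical rate and the fixed point coupling are small. It relies on the continuation $R\to1$. As in Refs. [2,3], we also identify a flow to strong coupling with an area law. The exponents do not depend on this identification.

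***Microscopic model and effective action.*** – We consider a half-filled ring of $L$ sites with $H=\sum h_{xy}c_x^\dagger c_y$ and $h_{xy}=-|x-y|^{-p}$ for $x\ne y$, where $p>1$. The state obeys

$$
d|\Psi\rangle=\Big[-iH\,dt+\sum_x\Big(\delta n_x\,dW_x-\frac\gamma2\,\delta n_x^2\,dt\Big)\Big]|\Psi\rangle, \tag{3}
$$

with $\delta n_x=n_x-\langle n_x\rangle$ and $dW_x\,dW_y=\gamma\,\delta_{xy}dt$. Angular brackets denote expectation values in one trajectory, and an overbar denotes the trajectory average.

The hopping is not bipartite, so the soft mode of the replicated dynamics is a matrix $U\in SU(R)$ [3]. For $\gamma\ll1$ its action is (Sec. I of the Supplemental Material)

$$
\mathcal A=\int dt\,\Big\{\frac1{8\gamma}\sum_x\operatorname{tr}|\dot U_x|^2+\frac1{4\gamma}\sum_{x\neq y}\frac{\operatorname{tr}|U_x-U_y|^2}{|x-y|^{2p}}\Big\}, \tag{4}
$$

where $|A|^2=A^\dagger A$. Equivalently, $\mathcal A=\frac12\int_{\omega,q}[\rho_t\omega^2+K(q)]\operatorname{tr}|U_{\omega q}|^2$, with

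$$
\rho_t=\frac1{4\gamma},\qquad K(q)=\frac2\gamma\sum_{r\geq1}\frac{1-\cos qr}{r^{2p}} .
$$

For $p<3/2$, $K\propto|q|^{2p-1}$ at small $q$.

***Observables and exact bounds.*** – Let $C_{xy}=\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle$, and let $u_x=e^{iqx}/\sqrt L$ with $q\neq0$. We study the structure factor and the corresponding second moment,

$$
C(q)=\overline{u^\dagger Cu},\qquad M(q)=\overline{\|Cu\|^2}.
$$

Both are constrained by the function

$$
\psi(q)=\frac1L\sum_k\frac{\delta_k^2}{\gamma^2+\delta_k^2},\qquad \delta_k=\epsilon_{k+q}-\epsilon_k, \tag{5}
$$

where $\epsilon_k$ is the dispersion. For small $q$ and any $\gamma$ one has $\psi\simeq2K/\gamma$. The product $\gamma\psi$ is the relaxation rate of the averaged density, whose Lévy form is known from dephasing models [9].

**Theorem.** *Fix any $\gamma>0$. In a stationary ensemble of Slater determinants, up to relative corrections $O(\psi^{1/4}+1/L)$,*

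$$
\frac{3-2\sqrt2}{16}\,\psi\le M(q)\le\frac{3+2\sqrt2}{16}\,\psi, \tag{6}
$$

$$
2M(q)\le C(q)\le\sqrt{\psi/8}. \tag{7}
$$

*If the evolution starts from a uniformly random half-filled occupation pattern, then to the same accuracy*

$$
C(q,t)\le(2+\gamma t)\,\psi . \tag{8}
$$

The proof is in Sec. II. Equation (6) shows that $M\asymp|q|^{2p-1}$ for $1<p<3/2$ at all rates, so the second moment does not see the transition. Equation (8) shows that building up a critical structure factor $C(q)\propto|q|$ takes a time of at least order $|q|^{2-2p}$. Hence $z\geq2p-2$.

In the field theory, $C(q)$ is the response to a twist of $U$ at the final time [2]. At the Gaussian level, $C(q)=\sqrt{\rho_tK}=\sqrt{\psi/8}$. This saturates Eq. (7) and checks the coefficients in Eq. (4).

To include fluctuations, let $s=\ln(1/|q|)$. We introduce running stiffnesses $\rho_t(s)$ and $\rho_x(s)$, where $\rho_x=K/q^2$ at tree level. They define a coupling $g=\sqrt{\rho_t\rho_x}$ and a velocity $v=\sqrt{\rho_x/\rho_t}$. For large, slowly varying $g$, the results of Ref. [2] apply scale by scale:

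$$
C(q)\simeq g\,|q|,\qquad \frac{dS}{d\ln l}\simeq\frac{2\pi}{3}\,g . \tag{9}
$$

***Phase structure.*** – The long-range tail adds stiffness at each scale, at a rate $J(s)\propto e^{\varepsilon s}$. Fluctuations reduce both stiffnesses. We describe this competition by

$$
\lambda=\frac1{4\pi g},\qquad f=\frac J{\rho_x}.
$$

To second order in $\lambda$, $f$ and $\varepsilon$, Sec. III gives

$$
\partial_s\ln\rho_t=-\beta,\qquad\partial_s\ln\rho_x=F-\beta,\qquad\partial_s\ln J=\varepsilon, \tag{10}
$$

where $\beta=\lambda+\frac12\lambda^2$ and $F=f(1+\frac32\lambda)$. The closed flow equations are

$$
\partial_s\ln\lambda=\beta-\tfrac12F,\qquad\partial_s\ln f=\varepsilon+\beta-F. \tag{11}
$$

Flows that retain both a gradient term and a long-range term go back to Sak [10]. Reference [11] gives an abelian quantum version. Here the non-abelian term $\beta$ competes with a tail that acts in space only.

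For $\varepsilon>0$ there are three regimes.

(i) *Algebraic phase.* The fixed point $(\lambda,f)=(0,\varepsilon)$ is stable. There $\rho_t$ saturates and $g\propto e^{\varepsilon s/2}$. This reproduces the exponents of Ref. [4], $S\sim l^{3/2-p}$ and $|\overline{C_{0r}}|\sim r^{-p-1/2}$, with $z=p-1/2$.

(ii) *Critical point.* A second fixed point lies at

$$
\beta_*=\varepsilon,\qquad F_*=2\varepsilon,\qquad\lambda_*=\varepsilon-\tfrac12\varepsilon^2 . \tag{12}
$$

Since $g$ is constant, $C(q)\propto|q|$. Equation (9) with $g_*\simeq1/(4\pi\varepsilon)$ gives the entropy in Eq. (2).

(iii) *Area law.* Beyond the critical point, $\lambda$ reaches order one while $f$ is still small (Sec. V). The short-range theory then develops a gap. The remaining tail cannot restore unbounded entanglement, because $\sum_{x\le0<y}|x-y|^{-2p}$ converges for $p>1$. By Eqs. (6) and (7), correlations nevertheless retain a power-law tail.

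For $\varepsilon\le0$, every flow with $\lambda>0$ runs to strong coupling. The logarithmic regime reported in Ref. [4] for $p>3/2$ is therefore a crossover, as it is for short-range hopping [2,3].

***Characterizing the critical point.*** – The dynamical exponent follows from three observations.

(a) Counterterms are local. The coefficient of the nonanalytic term $|q|^{2p-1}$ can therefore change only through the renormalization of the field $U$. This is the standard nonrenormalization property of long-range models [10,12].

(b) The field renormalization is trivial at $R=1$. It is defined by the average of $U$ itself, and $U\equiv1$ on $SU(1)$. Its perturbative coefficients are rational in $R$, so each vanishes as $R\to1$. Thus $\partial_s\ln J=\varepsilon$ at every order.

(c) At a fixed point with finite $g$ and $f$, we have $v=\rho_x/g\propto J$. Therefore $\omega\sim v|q|\propto|q|^{1-\varepsilon}$, and $z=2p-2$.

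Step (b) is specific to Born's rule. In long-range magnets, nonrenormalization only relates $z$ to an unknown anomalous dimension [12]. Here that dimension vanishes, and the critical point saturates the bound implied by Eq. (8). A range-dependent $z$ has also been seen numerically in long-range Clifford circuits [13].

To obtain $\nu$, we linearize Eq. (11) in $(\ln\lambda,\ln f)$ around Eq. (12). To second order, the stability matrix is

$$
\begin{pmatrix}\varepsilon-\varepsilon^2&-\varepsilon\\ \varepsilon-\frac52\varepsilon^2&-2\varepsilon\end{pmatrix}.
$$

Its eigenvalues are $\varepsilon\mu$, where $\mu^2+(1+\varepsilon)\mu-(1+\varepsilon/2)=0$. The positive root gives $1/\nu$ in Eq. (1). The negative root gives the exponent of corrections to scaling,

$$
\omega_1=\frac{\sqrt5+1}2\,\varepsilon+\Big(\frac12+\frac1{\sqrt5}\Big)\varepsilon^2 .
$$

For example, $\nu\approx3.4$ at $p=5/4$, and the second order changes this value by about 4%. With $\xi\sim|\gamma-\gamma_c|^{-\nu}$, the entropy in the algebraic phase scales as $(l/\xi)^{\varepsilon/2}$. Its amplitude therefore vanishes as $(\gamma_c-\gamma)^{\nu\varepsilon/2}$.

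The critical correlations are multifractal, as at other monitored free-fermion critical points [7,14]. Writing $\overline{|C_{0r}|^n}\sim r^{-2x_n}$, Sec. IV gives

$$
x_n=n-\tfrac12\lambda_*\,n(n-1)\simeq n-\tfrac12\varepsilon\,n(n-1). \tag{13}
$$

This provides an independent test. Scaling implies $M(q)\sim|q|^{x_2}$, so the exact bound (6) requires

$$
x_2=2p-1=2-\varepsilon .
$$

Equation (13) gives $x_2=2-\lambda_*$. The two agree if $\lambda_*=\varepsilon$ to leading order, which is Eq. (12). The location of the fixed point thus follows both from the bulk flow and from a boundary calculation combined with the theorem.

***Locating the critical line.*** – Since $\gamma_c\to0$ as $\varepsilon\to0$, Eq. (4) supplies controlled initial conditions for the flow. Following the separatrix (Sec. V), we find

$$
3.25<\lim_{\varepsilon\to0}\frac{\gamma_c}{\sqrt\varepsilon}<3.40 . \tag{14}
$$

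Equivalently, $p_c\simeq3/2-0.046\,\gamma^2$. At $p=3/2$ the flow can be integrated in closed form. The chain then crosses over to an area law at a length $\xi$ with

$$
\ln\xi\simeq2\pi^2/\gamma^2 . \tag{15}
$$

These results explain why the boundary appeared vertical. For the rates $\gamma\le1.5$ at which Ref. [4] extracted exponents, the predicted shift of $p_c$ is at most about $0.1$. Moreover, $g$ grows as long as $f>2\lambda$, even for $p>3/2$. This pushes finite-size crossings upward, consistent with the values $p\approx1.6$ in Ref. [8].

Weak static randomness is irrelevant when $\nu>2$ [15]. We therefore expect the same exponents for random hopping at small $\varepsilon$, with a different prefactor in $\gamma_c$. Reference [7] reports $p_c=1.36(1)$ at $\gamma=2$ and $p_c=1.49(1)$ at $\gamma=0.5$. A quadratic law through the first point gives $1.491$ for the second. Their typical correlation exponent at $p=1.35$ is $2.49(2)$, while our first-order value is $2x'_0=2+\varepsilon=2.3$. Higher orders and the slow corrections $L^{-\omega_1}$ may account for the difference, but we have not established this.

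***Conclusion.*** – The algebraic phase of monitored long-range fermions ends at a finite measurement rate, in a family of critical points with continuously varying exponents. Near $p=3/2$ these are weakly coupled, which allows their exponents, entanglement and location to be calculated. The most direct numerical test is $z=2p-2$, which has no free parameter. Our expansion does not reach $p\to1$, where strong multifractality could make further operators relevant. The inequality $z\geq2p-2$ remains valid there.

---

# Supplemental Material

This supplement contains (i) the derivation of the replica action, (ii) the proof of the exact bounds, (iii) the flow equations to second order, (iv) the multifractal exponents, and (v) the integration of the flow.

## I. Replica action for long-range hopping

We follow the replica construction of Refs. [2,3]. Up to a constant, the unnormalized state evolves with the generator $-iH+\sqrt\gamma\sum_x\dot Y_x(n_x-\frac12)$, where $\dot Y$ is unit white noise. Born's rule weights each record by the squared norm. It is implemented by taking $R$ kets and $R$ bras and letting $R\to1$.

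We apply a particle-hole transformation to the bras and collect all fermions in a $2R$-component field $\Phi$. Averaging over $Y$ gives an evolution $e^{-t\mathcal H}$ with

$$
\mathcal H=i\sum_{xy}h_{xy}\Phi_x^\dagger\Phi_y-\frac\gamma2\sum_x(\Phi_x^\dagger\sigma_z\Phi_x)^2 ,
$$

where $\sigma_z$ distinguishes kets from bras.

For $\gamma\ll1$ the mean free path is long and the saddle point approximation applies. Let the local one-body density matrix be $(1+\mathcal Q)/2$, with $\mathcal Q^2=1$ and $\operatorname{tr}\mathcal Q=0$. By Wick's theorem, the energy per site is, up to a constant,

$$
E=\frac\gamma8\Big\{\operatorname{tr}\big[(\sigma_z\mathcal Q)^2\big]-\big[\operatorname{tr}\sigma_z\mathcal Q\big]^2\Big\}. \tag{S1}
$$

Half filling means $\operatorname{tr}\sigma_z\mathcal Q=0$. The minima are then

$$
\mathcal Q=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad U^\dagger U=1,
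$$

and the mean field is $2\,\partial E/\partial\mathcal Q=-\gamma\mathcal Q/2$.

*Spatial term.* For static $\mathcal Q_x$, the action is $-\operatorname{Tr}\ln(\partial_t+ih-\gamma\mathcal Q/2)$ up to a constant. Conjugation by $\sigma_z$ reverses the sign of $\mathcal Q$. Multiplying the two equivalent operators gives

$$
\mathcal A=-\frac12\operatorname{Tr}\ln\Big[(\omega-h)^2+\frac{\gamma^2}4-\frac\gamma2B\Big],\qquad B_{xy}=ih_{xy}(\mathcal Q_y-\mathcal Q_x).
$$

The term linear in $B$ vanishes. The quadratic term contains

$$
\frac{\gamma^2}{16}\int\frac{d\omega}{2\pi}\frac1{[\omega^2+\gamma^2/4]\,[(\omega-\delta_k)^2+\gamma^2/4]}=\frac{\gamma}{8(\gamma^2+\delta_k^2)} .
$$

For $p>1$, $\max_k|\delta_k|\sim|q|^{p-1}$ tends to zero with $q$. At long wavelengths we therefore obtain

$$
\mathcal A=\frac1{8\gamma}\int dt\operatorname{Tr}B^2=\frac1{4\gamma}\int dt\sum_{x\ne y}h_{xy}^2\operatorname{tr}|U_x-U_y|^2 .
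$$

Higher orders are suppressed by powers of $|q|^{p-1}/\gamma$.

*Temporal term.* The hopping commutes with uniform rotations of $\mathcal Q$ and drops out. By symmetry it suffices to take $U=\operatorname{diag}(e^{i\phi_r})$. Each replica is then a spin $1/2$ with azimuth $\phi_r$ and a massive polar component $m_r$, where $\sum_r m_r=0$. Its Berry phase and Eq. (S1) give the Lagrangian $\frac i2m_r\dot\phi_r+\frac\gamma2m_r^2$. Integrating out $m_r$ leaves $\dot\phi_r^2/(8\gamma)$. This completes Eq. (4).

*Charge mode.* The phase of $\det U$ and the density form a hydrodynamic mode, which modulates the couplings through $n(1-n)$ [3]. It relaxes with exponent $2p-1>z$, so on critical time scales it acts as weak static disorder. Since $\nu\gg2$ for small $\varepsilon$, it is irrelevant [15]. We therefore take $U\in SU(R)$.

## II. Proof of the exact bounds

The argument is a variance balance of the kind used in linear filtering [16]. Matrix norms are Hilbert–Schmidt norms, and $\mathcal D$ takes the diagonal part of a matrix.

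*Setup.* Let $P_{xy}=2\langle c_y^\dagger c_x\rangle-\delta_{xy}$, so that $P^2=1$. For a matrix $a$, write $\hat a=\sum a_{xy}c_x^\dagger c_y$ and $m_a=\langle\hat a\rangle$. Wick's theorem gives

$$
\mathsf C(a,b):=\tfrac12\langle\{\hat a,\hat b\}\rangle-m_am_b=\tfrac14\operatorname{Tr}(ab-PaPb).
$$

Hence $0\le\mathsf C(b^\dagger,b)\le\frac12\|b\|^2$, and in particular $0\le C\le\frac12$ as a matrix. Itô's formula applied to Eq. (3) yields

$$
dm_a=m_{\mathcal La}\,dt+2\sum_x\mathsf C(a,E_x)\,dW_x,\qquad\mathcal La=i[h,a]-\gamma(a-\mathcal Da), \tag{S2}
$$

where $E_x=|x\rangle\langle x|$.

A stationary averaged state commutes with $H$ and with every $n_x$. It is therefore maximally mixed in the half-filled sector. For the random initial pattern, the averaged state is maximally mixed at all times. In both cases, for traceless $a$ and $b$,

$$
\overline{m_a^*m_b}+\overline{\mathsf C(a^\dagger,b)}=\chi\operatorname{Tr}a^\dagger b,\qquad\chi=\frac L{4(L-1)} . \tag{S3}
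$$

*The slow mode.* Regard $u$ as the diagonal matrix $L^{-1/2}\sum_k|k+q\rangle\langle k|$, and define

$$
a=\frac1{\sqrt L}\sum_k\frac\gamma{\gamma-i\delta_k}\,|k+q\rangle\langle k|,\qquad b=a-\mathcal Da .
$$

The reflection $k\to-k-q$ reverses $\delta_k$. Using this, one finds

$$
\mathcal Da=(1-\psi)u,\qquad\|a\|^2=1-\psi,\qquad\|b\|^2=\psi(1-\psi).
$$

Also $i[h,a]=\gamma(a-u)$, so $\mathcal La=-\gamma\psi u$.

Set $\Lambda_x=\mathsf C(a,E_x)$ and $V=\overline{\mathsf C(a^\dagger,a)}$. By Eq. (S3), $V+\overline{|m_a|^2}$ is constant in time. Equation (S2) then gives

$$
\dot V=2\gamma\psi\operatorname{Re}\overline{m_a^*m_u}-4\gamma\,\overline{\|\Lambda\|^2}. \tag{S4}
$$

*Proof of Eq. (6).* In the stationary state, Eqs. (S3) and (S4) give the sum rule

$$
\overline{\|\Lambda\|^2}=\frac\psi2\big[\chi(1-\psi)-X\big],\qquad X=\operatorname{Re}\overline{u^\dagger\Lambda}.
$$

Since $X^2\le\overline{\|\Lambda\|^2}$, it follows that

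$$
\overline{\|\Lambda\|^2}=\frac{\chi\psi}2\big[1+O(\psi^{1/2})\big].
$$

Because $b$ has zero diagonal,

$$
\Lambda_x=(1-\psi)(Cu)_x-\tfrac14(PbP)_{xx}.
$$

The last term has norm at most $\frac14\|b\|\le\frac14\sqrt\psi$. The triangle inequality therefore places $\sqrt M$ between $\frac14(\sqrt2-1)\sqrt\psi$ and $\frac14(\sqrt2+1)\sqrt\psi$, up to the stated corrections.

*Proof of Eq. (7).* The lower bound follows from $C^2\le C/2$. For the upper bound, the Cauchy–Schwarz inequality gives

$$
(1-\psi)\,C(q)=X-\operatorname{Re}\overline{\mathsf C(u^\dagger,b)}\le\overline{\|\Lambda\|^2}^{\,1/2}+\sqrt{C(q)\,\psi/2}.
$$

This implies $C(q)=O(\psi^{1/2})$. The last term is then $O(\psi^{3/4})$, and the bound follows from the sum rule.

*Proof of Eq. (8).* Initially $P$ is diagonal, so $V(0)=\overline{\mathsf C(b^\dagger,b)}\le\psi/2$. Equation (S3) gives $|\overline{m_a^*m_u}|\le\chi$, so $\dot V\le2\chi\gamma\psi$. Finally, $(1-\psi)u=a-b$ implies

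$$
(1-\psi)^2\,C(q,t)\le2V+\psi\le(2+4\chi\gamma t)\,\psi .\qquad\blacksquare
$$

## III. Second order renormalization group equations

*Tree level.* At small $q$,

$$
\rho_x=\frac{K}{q^2}=\frac1\gamma\Big[\zeta(1-\varepsilon)+\frac{A_\varepsilon}\varepsilon\,e^{\varepsilon s}\Big],\qquad A_\varepsilon=2\varepsilon\,\Gamma(\varepsilon-2)\cos\frac{\pi\varepsilon}2 . \tag{S5}
$$

Thus $\partial_s\rho_x=J$, with $J=A_\varepsilon e^{\varepsilon s}/\gamma$ and $A_\varepsilon\to1$ as $\varepsilon\to0$. This relation is exact at tree level, so no $f^2$ term arises in Eq. (10).

*One loop, to all orders in $f$.* Write $\mathbf k=(\omega,q)$ and $\mathcal K(\mathbf k)=\rho_t\omega^2+K(q)$. We expand around the classical solution

$$
U_0=\operatorname{diag}(e^{i\mathbf a_r\cdot\mathbf x}),\qquad\sum_r\mathbf a_r=0 ,
$$

whose action density is $\frac12\sum_r\mathcal K(\mathbf a_r)$. With $U=U_0e^{i\phi}$, the quadratic action is $\frac12\sum_{rr'}\int D_{rr'}|\phi_{rr'}(\mathbf k)|^2$, where

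$$
D_{rr'}=\tfrac12\big[\mathcal K(\mathbf k+\mathbf a_r)+\mathcal K(\mathbf k-\mathbf a_{r'})-\mathcal K(\mathbf a_r)-\mathcal K(\mathbf a_{r'})\big].
$$

We shift $\mathbf k$ by $(\mathbf a_{r'}-\mathbf a_r)/2$ and expand for $\mathbf a_r\ll\mathbf k$:

$$
D_{rr'}=\mathcal K+\tfrac18\big[(\mathbf a_r+\mathbf a_{r'})\cdot\partial\big]^2\mathcal K-\tfrac12\big[\mathcal K(\mathbf a_r)+\mathcal K(\mathbf a_{r'})\big].
$$

The one-loop action density is $\frac12\int[\sum_{rr'}\ln D_{rr'}+\ln\sum_rD_{rr}^{-1}]$, where the second term enforces $\operatorname{tr}\phi=0$. Expanding to first order in $D_{rr'}-\mathcal K$, we read off

$$
\delta\mathcal K(\mathbf a)=\Big(\frac R4-\frac1{2R}\Big)\int\frac{(\mathbf a\cdot\partial)^2\mathcal K}{\mathcal K}-\Big(R-\frac1R\Big)\mathcal K(\mathbf a)\int\frac1{\mathcal K}. \tag{S6}
$$

Only the second term contains the nonanalytic part of $K$. It vanishes at $R=1$, in agreement with the general argument in the main text.

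We integrate over all frequencies and over a shell of width $ds$ in $\ln|q|$. This gives $\int1/\mathcal K=ds/(2\pi g)=2\lambda\,ds$. For $K=\rho_xq^2$ and $R=1$, Eq. (S6) reproduces the known result $\partial_sg=-1/(4\pi)$ [2].

For the full kernel, $K=q^2\rho_x(s)$ implies

$$
\partial_q^2K=2\rho_x-3J+\varepsilon J .
$$

At $R=1$, Eq. (S6) therefore yields

$$
\partial_s\rho_t=-\lambda\rho_t,\qquad\partial_s\rho_x=J-\lambda\rho_x+\tfrac12(3-\varepsilon)\lambda J . \tag{S7}
$$

*Two loops.* Near the fixed point, both $\lambda$ and $f$ are of order $\varepsilon$. The only missing second order term is thus the two-loop term at $f=0$, which belongs to the ordinary principal chiral model. For the action $\frac g2\int\operatorname{tr}|\partial U|^2$, its beta function is [17]

$$
\partial_s\lambda=R\lambda^2+\tfrac12R^2\lambda^3+O(\lambda^4).
$$

The second coefficient is independent of the scheme.

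We must also check that our cutoff does not generate a two-loop flow of $v$. At $f=0$, the shifted kernel is exactly

$$
D_{rr'}=\mathcal K(\mathbf k)-\tfrac14\mathcal K(\mathbf a_r-\mathbf a_{r'}).
$$

The one-loop action depends on the background only through this combination. There is consequently no finite $O(\lambda)$ shift between $v$ and the physical velocity, which is invariant under the flow at $f=0$. Both stiffnesses therefore acquire the same two-loop term, $-\lambda^2/2$.

Adding this term to Eq. (S7) and dropping the third order term $\varepsilon\lambda f$ gives Eq. (10). Further bilocal operators decay at least as $r^{-4p}$. They remain irrelevant for small $\varepsilon$, since their anomalous dimensions are $O(\varepsilon)$.

## IV. Multifractal exponents

For $x\neq y$, $|C_{xy}|=|\langle c_x^\dagger c_y\rangle|^2$. Its $n$th moment is the final-time correlator of

$$
\mathcal O_n=\prod_{j=1}^nc^\dagger_{2j-1}c_{2j},
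$$

where the indices label replicas on one site. This operator belongs to the $SU(R)$ representation with highest weight $(1^n,0,\dots,0,(-1)^n)$. Its Casimir is

$$
\mathcal C_n=2n(R+1-n).
$$

The operator $\mathcal O_1$ is a conserved density, so $x_1=1$ at the fixed point. To first order, $f$ modifies only the Gaussian theory and contributes to $x_n$ a term linear in $n$. All such terms are fixed by $x_1=1$. The nonlinear part can therefore be computed in the short-range theory.

We map the half-plane to a strip $0<\theta<\pi$ with $U=1$ on both edges. Scaling dimensions then become energies. With $U=e^{i\phi}$, the Euclidean Lagrangian is

$$
\frac g2\operatorname{tr}\Big\{(\partial\phi)^2+\frac1{12}[\phi,\partial\phi]^2\Big\}.
$$

The operator $\mathcal O_n$ creates $n$ quanta of the lowest mode, $\phi=Z(\tau)\sin\theta$. The real-time Lagrangian of this mode is

$$
\frac{\pi g}4\operatorname{tr}(\dot Z^2-Z^2)+\frac{\pi g}{64}\operatorname{tr}[Z,\dot Z]^2 .
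$$

The canonical momentum is $\Pi=\pi g\dot Z/2$, and $i[Z,\Pi]$ generates the replica rotations. The first order energy shift is thus

$$
\delta E=-\frac{\pi g}{64}\Big(\frac2{\pi g}\Big)^2\operatorname{tr}[Z,\Pi]^2=\frac{\mathcal C_n}{16\pi g}=\frac\lambda4\,\mathcal C_n ,
$$

up to terms linear in $n$. Imposing $x_1=1$ gives

$$
x_n=n+\frac{\lambda_*}4(\mathcal C_n-n\,\mathcal C_1)=n-\frac{\lambda_*}2\,n(n-1).
$$

Finally, $M(q)$ is the site average of $\overline{|\sum_yC_{xy}e^{iqy}|^2}$. It contains one operator $\mathcal O_2$ at $x$ and two integrated operators of dimension one. Its singular part therefore scales as $|q|^{x_2}$, as used in the main text.

## V. Critical line and crossover length

To leading order, Eq. (11) reads

$$
\partial_s\lambda=\lambda(\lambda-f/2),\qquad\partial_sf=f(\varepsilon+\lambda-f).
$$

*Initial conditions.* Take $\gamma\sim\sqrt\varepsilon\ll1$. The action (4) applies beyond $s_0\sim\ln(1/\gamma)$. For $s_0\ll s\ll1/\varepsilon$, loop corrections are still small and Eq. (S5) gives $\rho_x\simeq s/\gamma$. In this range

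$$
f\simeq\frac1s,\qquad\lambda\simeq\frac\gamma{2\pi\sqrt s}.
$$

*Separatrix.* Introduce $w=\sqrt{\varepsilon/f}$ and $\kappa=\lambda/\sqrt{\varepsilon f}$. The flow and its initial condition become

$$
\frac{d\kappa}{dw}=\frac{\kappa(\kappa-w)}{1-w^2-\kappa w},\qquad\kappa(0)=\frac\gamma{2\pi\sqrt\varepsilon}. \tag{S8}
$$

The critical trajectory ends at $w=\kappa=1/\sqrt2$. We parametrize it as

$$
w=\frac{1-\sigma}{\sqrt2},\qquad\kappa=\frac{1-m(\sigma)\,\sigma}{\sqrt2},\qquad0\le\sigma\le1 .
$$

Equation (S8) then takes the form

$$
\sigma\frac{dm}{d\sigma}=T(m,\sigma)-m,\qquad T=\frac{(1-m)(1-m\sigma)}{3+m-(1+m)\sigma}.
$$

For $0<m<\sqrt2-1$, $T$ increases with $\sigma$. The equation $T=m$ is solved at $\sigma=0$ by $m_-=\sqrt5-2$, which is the stable direction of the fixed point. At $\sigma=1$ it is solved by $m_+=2-\sqrt3$.

For $0<\sigma<1$ we therefore have $T>m$ at $m_-$ and $T<m$ at $m_+$. The separatrix cannot leave the interval $[m_-,m_+]$. Evaluating $\kappa$ at $\sigma=1$ gives

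$$
\sqrt2\,\pi(\sqrt3-1)\le\frac{\gamma_c}{\sqrt\varepsilon}\le\sqrt2\,\pi(3-\sqrt5),
$$

which implies Eq. (14).

*Flow to strong coupling.* For $\varepsilon>0$ on the strongly monitored side, $\varepsilon$ can be neglected once $\lambda\gg\varepsilon$. The flow then conserves $\ln(\lambda^2/f)-2\lambda/f$. Near the transition this constant is approximately $\ln\varepsilon$. When $\lambda$ reaches order one, we thus have $f\simeq2/\ln(1/\varepsilon)\ll1$.

For $\varepsilon<0$, $\partial_s\ln(\lambda^2/f)=\lambda-\varepsilon\geq|\varepsilon|$. If $\lambda$ stayed small, then eventually $f<\lambda$ and $\partial_s\lambda>\lambda^2/2$, a contradiction. Every trajectory therefore reaches strong coupling.

*Marginal case.* For $\varepsilon=0$ we have $J=1/\gamma$, and the leading order of Eq. (10) reads

$$
\partial_s\rho_t=-\frac1{4\pi v},\qquad\partial_sv^2=\frac1{\gamma\rho_t}.
$$

The solution is $\rho_t=e^{-\gamma v/2\pi}/(4\gamma)$. The coupling $g=\rho_tv$ first grows and then collapses. The collapse occurs at

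$$
\ln\xi\simeq\int_0^\infty2\gamma\rho_t\,v\,dv=\frac{2\pi^2}{\gamma^2},
$$

which is Eq. (15).
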